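# Arrhenius Law with Exact Prefactor for Weakly Damped Multi-Level Tunneling Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of a particle in an asymmetric quartic double-well potential (DWP), weakly coupled to phonons, is calculated with all eigenstates and all one-phonon transitions retained. The barrier height $V$ is taken large, while the thermal energy and the asymmetry $\Delta$ remain comparable to the vibrational quantum $\hbar\omega_0$. The population difference is proved to decay as a single exponential. Its rate, including the prefactor, is found in closed form at every temperature and every nonresonant asymmetry. Above $T^*=\hbar\omega_b/2\pi k_B$, where $\omega_b$ is the barrier frequency, the rate is activated, with the barrier $V+(\hbar\omega_b/\pi)\ln|\sin(\pi\Delta/\hbar\omega_0)|$. Its prefactor is proportional to the friction and to the number of doublets. At and below $T^*$, relaxation proceeds by phonon-assisted tunneling.

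## 1. Introduction

Defects in glasses and protons in hydrogen bonds relax by moving between two potential wells. Once excited vibrational levels are populated, the two-level description of this motion fails. The measured rates often follow an Arrhenius law even though the level spacing is comparable to $k_BT$.

Parris and Silbey [1] and Meyer and Ernst [2] averaged the tunneling rate over the occupied doublets. Sussmann [3] proposed a second mechanism, in which a phonon lifts the particle to a doublet that extends over both wells. Neu and Heuer [4] derived both contributions, $k=k_t+k_v$, for two doublets. For many doublets they added the rates of all pairs and argued that above some temperature $T^*$

$$k\approx\tau_0^{-1}e^{-\beta\Delta U},\qquad \Delta U=O(V),\qquad \tau_0^{-1}\sim\gamma N/4 . \tag{1.1}$$

Here $\gamma$ is a vibrational relaxation rate and $N$ the number of doublets. They presented this step as a sketch, and left the corrections and the many-doublet value of $T^*$ undetermined.

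Two other lines of work bear on the problem. The quantum Kramers theories of Mel'nikov [5], Larkin and Ovchinnikov [6], Rips and Pollak [7], and Verso and Ankerhold [8] give prefactors. However, they treat the levels near the barrier top as a continuum and add the probabilities of successive encounters with the barrier. This omits the interference that forms the levels of a weakly damped DWP.

Theories that keep the levels have been developed for molecular magnets [9], for a few strongly damped doublets [10], and for parametric oscillators [11]. They express the rate through networks or sums over the individual levels. Recent work includes a discrete theory of escape without dissipation [12] and criteria for slow modes in Lindblad models of a DWP [13]. Resonances of the activation rate as a function of asymmetry have been measured in a parametric oscillator, and found numerically for the quartic DWP [14]. To our knowledge, no asymptotically exact rate has been obtained for a DWP with many resolved levels.

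Two questions therefore remain: (i) What are $\Delta U$ and $\tau_0$ when the levels and couplings are those of an actual potential? (ii) At what temperature does Eq. (1.1) cease to hold, and what replaces it?

We answer both for the quartic potential of Ref. [4], in the limit of weak damping and high barrier. Sec. 2 defines the model and Sec. 3 gives its levels and matrix elements. The rate is stated in Sec. 4 and discussed in Sec. 5, and Sec. 6 concludes. The proofs are in the Appendices.

## 2. The Model

Consider a particle of mass $m$ in the potential $16V(x^2-d^2/4)^2/d^4-\Delta x/d$. The well and barrier frequencies obey $\omega_0=\sqrt2\,\omega_b$. We use units with $m=\omega_b=1$ and $d=\sqrt2$, and measure energy from the barrier top. Then

$$H=-\frac{h^2}{2}\partial_x^2+\frac12(x^4-x^2)-hsx , \tag{2.1}$$

and the parameters are

$$h=\frac{\hbar\omega_b}{8V},\qquad s=\frac{\Delta}{\hbar\omega_0},\qquad \theta=\frac{\hbar\omega_b}{k_BT}. \tag{2.2}$$

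We study $h\to0$ with $\theta>0$ and $s\notin\mathbb Z$ fixed. The motion within each well thus stays quantum mechanical. Below, $c$ and $C$ denote positive constants independent of $h$.

Let $\psi_n$ be the real normalized eigenfunctions, $E_n=h\epsilon_n$ the energies, and $x_{nm}=\langle\psi_n|x|\psi_m\rangle$. The bath couples linearly to $x$. When level widths are small compared with level separations, the populations obey the Pauli master equation [15], which we take as our model. Its rates are

$$w_{n\to m}=\frac2h\,|x_{nm}|^2\,\frac{\nu\gamma(\nu)}{e^{\theta\nu}-1},\qquad \nu=\epsilon_m-\epsilon_n . \tag{2.3}$$

The friction $\gamma$ is related to the spectral density of Ref. [4] by $\omega\gamma(\omega)=\pi\omega_0J(\omega)$. We assume that $\gamma$ is even, bounded and Lipschitz continuous, and that

$$\gamma(\nu)\ge c|\nu|^Ce^{-C|\nu|}. \tag{2.4}$$

This includes Ohmic and Drude friction, and acoustic phonons with an exponential cutoff. The overall size of $\gamma$ only sets the unit of time.

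Put $(\mathsf Lf)_n=\sum_mw_{n\to m}(f_m-f_n)$, and let $\langle\cdot\rangle$ be the average with weights $e^{-\theta\epsilon_n}/Z$. The mean total jump rate is finite, so $\mathsf L$ generates a unique reversible Markov semigroup. The population difference in level $n$ is $q_n=\langle\psi_n|\operatorname{sgn}x|\psi_n\rangle$. We calculate

$$C(t)=\langle\delta q\;e^{t\mathsf L}\delta q\rangle,\qquad \delta q=q-\langle q\rangle . \tag{2.5}$$

The symmetrized correlation function of Ref. [4] also contains the off-diagonal part of $\operatorname{sgn}x$. At weak coupling this part evolves separately and contractively. It contributes at most $\langle1-q^2\rangle$, which tends to zero as $h\to0$.

## 3. Levels and Matrix Elements

We assign a level to the family R if $q_n>0$, and to the family L otherwise. The following three lemmas are proved in Appendix A.

Near the barrier top the eigenstates extend over both wells. Define $\Lambda=\ln(1/h)$ and a mixing angle $\alpha(\epsilon)\in(0,\pi/2)$ by

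$$\tan\alpha(\epsilon)=\frac{e^{\pi\epsilon}}{|\sin\pi s|}. \tag{3.1}$$

**Lemma 1.** *Fix $M$. In the window $|\epsilon|\le M$, each family has spacing $(2\pi/\Lambda)(1+o(1))$, and $\langle\psi_n|x^2+x^6|\psi_n\rangle\le C/\Lambda$. Uniformly for two levels in the window,*

$$\Lambda|x_{nm}|=\frac{\pi}{\cosh(\pi\nu/2)}\times\begin{cases}\cos\frac12[\alpha(\epsilon_n)+\alpha(\epsilon_m)]+o(1),&\text{same family},\\[2pt] \sin\frac12[\alpha(\epsilon_n)+\alpha(\epsilon_m)]+o(1),&\text{different families}.\end{cases} \tag{3.2}$$

For $-1/8<E<0$, the unbiased motion has momentum $p_0=(2E+x^2-x^4)^{1/2}$. Its turning points are $\pm x_i$ and $\pm x_o$, where $x_{o,i}^2=\frac12(1\pm\sqrt{1+8E})$. Define

$$t_w=\frac{2\pi}{\Omega}=2\int_{x_i}^{x_o}\frac{dx}{p_0},\qquad K=\int_{-x_i}^{x_i}|p_0|\,dx,\qquad t_b=-K'(E)=\int_0^{\pi/2}\frac{2\,d\varphi}{\sqrt{x_o^2-x_i^2\sin^2\varphi}} . \tag{3.3}$$

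The last expression shows that $t_b'<0$, and that $t_b$ falls from $\infty$ to $\pi$ as $E$ rises to $0$. Hence $K(E)\ge\pi|E|$. Also $t_w=\ln(1/|E|)+O(1)$.

**Lemma 2.** *Fix a small $\delta>0$, and consider levels with $-1/8+\delta\le E\le-Mh$. The following holds uniformly as $h\to0$ and $M\to\infty$. Each family has spacing $\Omega(1+o(1))$ in $\epsilon$. For two levels with bounded $\nu$ and mean energy $E$,*

$$t_w|x_{nm}|=\pi\,(1+o(1))\times\begin{cases}\operatorname{sech}(\nu t_b/2),&\text{same family},\\[2pt] e^{-K(E)/h}/|\sin\pi s|,&\text{different families}.\end{cases} \tag{3.4}$$

*For $n\in\mathrm R$ and $m\in\mathrm L$, the frequencies are $\nu=(l+s+o(1))\Omega$ with $l\in\mathbb Z$.*

At a given mean energy, the interwell matrix element is thus independent of the number of quanta exchanged.

To control large jumps, let $\Sigma_m(\nu_0)$ be the sum of $(1+\nu)|x_{nm}|^2$ over all levels $n$ of the other family with $\nu=\epsilon_m-\epsilon_n>\nu_0\ge0$. Put $E_\delta=-1/8+2\delta$.

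**Lemma 3.** *Let $M$ be large and $h$ small. For $E_\delta\le E_m\le-Mh$,*

$$\Sigma_m(\nu_0)\le\frac{C}{(1+\nu_0)\,t_w(E_m)}\,e^{-2K(E_m)/h}, \tag{3.5}$$

*with $C$ independent of $M$ and $\nu_0$. Uniformly for $E_m\le E_\delta$, one has $|q_m|\to1$ and $\Sigma_m(0)\le e^{-[2K(E_m)-o(1)]/h}$.*

For levels that the bias pushes below $-1/8$, the quantities $K$ and $x_i$ are taken at $E=-1/8$.

## 4. Dynamics

The bath enters the result through

$$\mu(\nu)=\frac{\nu\gamma(\nu)}{2\sinh(\theta\nu/2)},\qquad S(\nu)=\frac{\mu(\nu)}{\cosh^2(\pi\nu/2)},\qquad R(z)=\int_{-\infty}^\infty S(\nu)e^{z\nu}d\nu . \tag{4.1}$$

Put $\Gamma=R(\theta/2)$ and $r(t)=R(it)/\Gamma$. The function $r$ is real, and $|r|<1$.

**Theorem.** *Fix $\theta>0$, $s\notin\mathbb Z$, and a friction as in Sec. 2. As $h\to0$,*

$$\sup_{t\ge0}\left|C(t)-\operatorname{sech}^2(\beta\Delta/2)\,e^{-2kt}\right|\to0, \tag{4.2}$$

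*where*

$$k=\frac{4V}{\hbar\omega_b}\,\mathcal A\,\sinh\frac{\beta\hbar\omega_0}{2}\,\cosh\frac{\beta\Delta}{2}\;e^{-\beta V}. \tag{4.3}$$

*(a) For $\theta<2\pi$,*

$$\mathcal A=\frac{\Gamma\,\Upsilon}{2\sin(\theta/2)}\;|\sin\pi s|^{-\theta/\pi}, \tag{4.4}$$

$$\ln\Upsilon=\frac{\sin(\theta/2)}{2\pi}\int_{-\infty}^\infty\left[\frac{\ln(1+r(t))}{\cosh t+\cos(\theta/2)}+\frac{\ln(1-r(t))}{\cosh t-\cos(\theta/2)}\right]dt . \tag{4.5}$$

*(b) For $\theta\ge2\pi$,*

$$\mathcal A=\frac{2}{\sin^2\pi s}\int_{-1/8}^0\frac{dE}{h}\;e^{-[\theta E+2K(E)]/h}\;\Omega(E)\sum_{l\in\mathbb Z}\mu\big((l+s)\Omega(E)\big). \tag{4.6}$$

The proof uses the variational approach to metastability [16]. Appendix B reduces the rate to the conductance of the network of levels between the two well bottoms. In case (a), Lemma 1 turns this conductance into the minimum of

$$\mathcal D[g]=\frac12\iint W\,\big[g^2+g'^2-2gg'\cos(\alpha+\alpha')\big]\,d\epsilon\,d\epsilon',\qquad W=e^{-\theta(\epsilon+\epsilon')/2}S(\epsilon-\epsilon'), \tag{4.7}$$

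subject to $g(-\infty)=1$. In such double integrals a prime means evaluation at $\epsilon'$. The function $g$ measures the imbalance between the two families at energy $\epsilon$. Appendix C finds the minimum exactly.

## 5. Discussion

### 5.1 Relation to the energy-diffusion-controlled limit

Local equilibrium in each well would mean $g=1$ at all energies. The minimizer of Eq. (4.7) departs from this near the barrier top, because the bath must replace the population that crosses. A sum of independent pair rates omits this depletion, whereas Eq. (4.5) contains it to all orders.

For $\theta\to0$, the substitution $t=\theta u/2$ in Eq. (4.5) gives $\Upsilon\simeq\theta^2R''(0)/2R(0)$. Therefore

$$k\simeq\frac12\,\beta\,\delta E\,\frac{\omega_0}{2\pi}\,e^{-\beta V},\qquad \delta E=4\pi V\int\frac{\gamma(\nu)}{\omega_b}\,\frac{\nu^2\,d\nu}{\cosh^2(\pi\nu/2)} . \tag{5.1}$$

Here $\delta E$ is the classical energy loss on one loop of the separatrix. This is Kramers' weak-friction rate for a double well [17].

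The second kernel in Eq. (4.5) also occurs in Mel'nikov's depopulation factor [5], and our method of solution follows his. The resulting rates differ. At weak friction his rate scales as $\gamma^{1-\theta/2\pi}$ and has no resonances in the bias. Once the levels are resolved, the rate is linear in $\gamma$ and contains the factor $|\sin\pi s|^{-\theta/\pi}$.

### 5.2 Activation energy and transition temperature

The number of doublets below the barrier is $N\simeq8V/3\pi\hbar\omega_b$. Case (a) is therefore Eq. (1.1) with

$$\Delta U=V+\frac{\hbar\omega_b}{\pi}\ln\left|\sin\frac{\pi\Delta}{\hbar\omega_0}\right|,\qquad \tau_0^{-1}=\frac{3\pi}{4}\,N\,\Gamma\Upsilon\,\frac{\sinh(\beta\hbar\omega_0/2)}{\sin(\beta\hbar\omega_b/2)}\,\cosh\frac{\beta\Delta}{2}. \tag{5.2}$$

This proves the scaling $\tau_0^{-1}\propto\gamma N$ proposed in Ref. [4] and determines the coefficient. By Eq. (3.1), $\Delta U$ is the energy at which $\alpha=\pi/4$.

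A lowering of the barrier at resonance is known from Refs. [9, 14]. Equation (4.4) gives its line shape, which is independent of the bath spectrum. The wings of each resonance follow a power law with exponent $\hbar\omega_b/\pi k_BT$.

The prefactor (4.4) diverges at

$$k_BT^*=\hbar\omega_b/2\pi . \tag{5.3}$$

The transition temperature thus coincides with the crossover temperature of equilibrium escape theory [18]. As a check, Eq. (4.4) behaves like $2\int\mu\,d\nu/[(2\pi-\theta)\sin^2\pi s]$ near this point. The same expression follows from Eq. (4.6) with $K=\pi|E|$.

Below $T^*$, the integral (4.6) is concentrated at the unique energy $E_*$ with $2t_b(E_*)=\theta$. Laplace's method gives

$$\mathcal A\simeq\frac{2\Omega_*}{\sin^2\pi s}\sqrt{\frac{\pi}{hK''(E_*)}}\;e^{-[\theta E_*+2K(E_*)]/h}\sum_l\mu\big((l+s)\Omega_*\big),\qquad \Omega_*=\Omega(E_*). \tag{5.4}$$

For $|s|<1/2$, the term $l=0$ is the one-phonon transition within a doublet, which corresponds to $k_t$. The other terms correspond to $k_v$, and are of the same order in $h$.

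## 6. Summary and Conclusion

We have replaced the order-of-magnitude law (1.1) by an asymptotically exact rate for the quartic DWP. The calculation needs no truncation of the spectrum, no model for the matrix elements, and no assumption of local equilibrium. It yields the activation energy, the prefactor, the dependence on asymmetry, the transition temperature, and the rate below that temperature.

The theorem concerns the weak-coupling equation (2.3). It does not include polaron dressing or the phonon bottleneck of Ref. [4], and it is not uniform as $s$ approaches an integer. We also give no error bound at finite $h$. The value $V/\hbar\omega_0\approx5.5$ estimated in Ref. [4] for a model glass corresponds to $h\approx0.016$, but the damping estimated there is not small compared with the level spacing. A direct test of Eq. (4.4) calls for a weakly damped DWP with tunable asymmetry.

## Appendix A: Eigenfunctions and matrix elements

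The Schrödinger equation is $h^2\psi''+p^2\psi=0$, with $p^2=2E+x^2-x^4+2hsx$. We use two theorems of Olver [19, Chaps. 6 and 11].

*Liouville–Green (LG) approximation.* On an interval without zeros of $p$, there are solutions $|p|^{-1/2}\exp(\pm h^{-1}\int\sqrt{-p^2}\,dx)(1+e_\pm)$. Put $\mathcal V=h\int|p|^{-1/2}\,|(|p|^{-1/2})''|\,dx$. If $\mathcal V\le1$, then $|e_\pm|$ and $h|e_\pm'/p|$ are at most $C\mathcal V$.

*Airy approximation.* At a simple zero $x_j$ of $p^2$, put $\sigma_j=h^{-1}\big|\int_{x_j}^x|p|\,dx\big|$. There are two exact solutions whose forms on the allowed and forbidden sides are

$$2p^{-1/2}\cos(\sigma_j-\tfrac\pi4)\leftrightarrow|p|^{-1/2}e^{-\sigma_j},\qquad p^{-1/2}\cos(\sigma_j+\tfrac\pi4)\leftrightarrow|p|^{-1/2}e^{\sigma_j}. \tag{A.1}$$

Away from $x_j$, these forms and their derivatives have errors $o(1)$ relative to their amplitudes. Up to $x_j$, the solutions are bounded by $C$ times these amplitudes. The statements are uniform for compact smooth families of potentials.

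### A.1 Proof of Lemma 1

We use the standard matching at a parabolic barrier top [20]. Let $u_+$ be the solution that decays at $+\infty$, normalized as in Eq. (A.1) at the outer turning point $x_4$. Let $u_-$ be the corresponding solution on the left.

Put $y=x/\sqrt h$. The LG form of $u_+$ holds down to $y=y_0$ with error $O(y_0^{-2})+o(1)$. Expanding $p$ about the separatrix $x(t)=\operatorname{sech}t$ gives

$$\sigma_4=\frac1{3h}+\epsilon\Big(\frac\Lambda2+\ln2\Big)+\frac{\pi s}{2}-\zeta+O(y^{-2})+o(1),\qquad \zeta=\frac{y^2}{2}+\epsilon\ln y .$$

For $u_-$ the sign of $s$ is reversed.

On $|y|\le y_0$, the equation converges to $\psi_{yy}+(y^2+2\epsilon)\psi=0$. Its even and odd solutions are

$$e^{-iy^2/2}\,{}_1F_1\big(\tfrac14+\tfrac{i\epsilon}2;\tfrac12;iy^2\big),\qquad y\,e^{-iy^2/2}\,{}_1F_1\big(\tfrac34+\tfrac{i\epsilon}2;\tfrac32;iy^2\big).$$

For large $y$ they are proportional to $y^{-1/2}\cos(\zeta+\delta_{e,o})$. In terms of Euler's gamma function,

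$$\delta_e=-\tfrac\pi8-\arg\Gamma\big(\tfrac14+\tfrac{i\epsilon}2\big),\qquad \delta_o=-\tfrac{3\pi}8-\arg\Gamma\big(\tfrac34+\tfrac{i\epsilon}2\big).$$

The reflection formula shows that $\chi=\delta_e-\delta_o$ satisfies $\tan\chi=e^{\pi\epsilon}$.

Write an eigenfunction as $c_\pm u_\pm$ on $\pm x>0$, with $c_+^2+c_-^2=1$. Let $h\to0$ and then $y_0\to\infty$. Matching at $\pm y_0$ gives, up to $o(1)$,

$$c_+\sin\phi_+=-\tau c_-\cos\phi_-,\qquad c_-\sin\phi_-=-\tau c_+\cos\phi_+ . \tag{A.2}$$

Here $\tau=\tan(\chi/2)$, $\phi_\pm=\phi\pm\pi s/2$, and

$$\phi=\frac1{3h}+\epsilon\Big(\frac\Lambda2+\ln2\Big)-\frac\pi4+\frac{\delta_e+\delta_o}2 .$$

The determinant of Eq. (A.2) vanishes when $\cos2\phi=\cos\chi\cos\pi s$. The roots are simple and form two sequences, $\phi\equiv\pm\phi_*(\epsilon)\pmod\pi$. Since $d\phi/d\epsilon=\Lambda/2+O(1)$, each sequence has spacing $(2\pi/\Lambda)(1+o(1))$.

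Put $b=c_+^2\cos^2\phi_+-c_-^2\cos^2\phi_-$. Equation (A.2) implies

$$c_+c_-\sin\pi s=\tau b,\qquad c_+^2-c_-^2=(1-\tau^2)b .$$

Hence $2c_+c_-/(c_+^2-c_-^2)=e^{\pi\epsilon}/\sin\pi s$. Moreover, $\phi\to-\phi$ maps a solution $(c_+,c_-)$ to $(c_-,-c_+)$. We reverse the sign of $u_-$ if $\sin\pi s<0$. The two sequences then have the vectors $\pm(\cos\frac\alpha2,\sin\frac\alpha2)$ and $\pm(-\sin\frac\alpha2,\cos\frac\alpha2)$.

In integrals of products of LG forms, the rapidly oscillating term is removed by integration by parts. For two energies with bounded $\nu$, this gives

$$\int_{\pm x>0}u_\pm^2\,dx=\Lambda(1+o(1)),\qquad \int_{\pm x>0}|x|\,u_\pm^{(n)}u_\pm^{(m)}dx=\int_{-\infty}^\infty\frac{\cos\nu t}{\cosh t}\,dt+o(1).$$

In the second integral, the region $|x|<\eta$ contributes $O(\eta)+o(1)$. A neighborhood of the outer turning point is controlled by the integrable bound $C/|p|$. The same bounds give the moment estimate.

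The exact determinant changes sign near each root, so an eigenvalue lies there. There is only one, because two eigenvalues at distance $o(1/\Lambda)$ would have eigenfunctions with overlap $\pm1+o(1)$. The two sequences are thus the families R and L. Finally,

$$\Lambda x_{nm}=\pi\operatorname{sech}(\pi\nu/2)\,\big(c_+^{(n)}c_+^{(m)}-c_-^{(n)}c_-^{(m)}\big)+o(1),$$

which is Eq. (3.2). ∎

### A.2 Proof of Lemma 2

There are now four turning points, $x_1<x_2<x_3<x_4$.

*Uniformity.* For $E$ bounded away from $0$, Olver's theorems apply directly. For $E\to0$, rescale $x$ by $|E|^{1/2}$ on $|x|\le3|E|^{1/2}$. The small parameter becomes $1/|\epsilon|\le1/M$, and the turning points remain simple. Between this region and the Airy regions of $x_1$ and $x_4$, one has $\mathcal V\le Ch\int|x|^{-3}dx\le C/|\epsilon|$.

The same scaling shows that the bias changes travel times and $K/h$ by $O(h/|E|^{1/2})$. It also shows that, away from the turning points, second $\epsilon$-derivatives of the phases are $O(1/|\epsilon|)$. We may therefore use the quantities (3.3) and expand phases to first order in $\nu$.

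*Eigenfunctions.* Let $\Phi_L$ and $\Phi_R$ be the integrals of $p/h$ over the two wells. The function $p$ is single-valued outside the two allowed intervals, and has opposite signs on their upper edges. Its residue at infinity gives the exact relation

$$\Phi_R-\Phi_L=\pi s . \tag{A.3}$$

Consequently $|\cos\Phi_L|+|\cos\Phi_R|\ge|\sin\pi s|$.

Suppose that $|\cos\Phi_L|\ge\frac12|\sin\pi s|$; the other case is the mirror image. Continue $u_-$ through $x_2$ and $x_3$ by Eq. (A.1). In the barrier, its growing component has the coefficient $2\cos\Phi_L+o(1)$. This is bounded away from zero, so relative errors remain $o(1)$. A multiple of $u_-$ therefore has the form

$$\begin{cases}\dfrac{e^{-K/h}}{\cos\Phi_L}\,p^{-1/2}\cos(\Phi_L-\sigma_2-\frac\pi4),&x_1<x<x_2,\\[6pt] |p|^{-1/2}e^{-\sigma_3},&x_2<x<x_3,\\[2pt] 2p^{-1/2}\cos(\sigma_3-\frac\pi4),&x_3<x<x_4 .\end{cases} \tag{A.4}$$

Its Wronskian with $u_+$ is proportional to $\cos\Phi_R+o(1)$. As in A.1, there is exactly one eigenvalue near each zero of $\cos\Phi_R$. It belongs to R, and Eq. (A.4) represents $\sqrt{t_w}\,\psi_n$. The spacings and frequencies follow from $d\Phi_R/d\epsilon=t_w/2+o(1)$ and Eq. (A.3).

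*An identity.* The unbiased orbit is $x(t)=x_o\operatorname{dn}(x_ot)$, with modulus $(1-x_i^2/x_o^2)^{1/2}$. It has period $t_w$ and satisfies $x(t+it_b)=-x(t)$. In the rectangle $|\operatorname{Re}t|\le t_w/2$, $0\le\operatorname{Im}t\le t_b$, its only pole is at $it_b/2$, with residue $-i$. The path $\xi(u)=x(t_w/2+it_b/2-iu)$ crosses the barrier from $-x_i$ to $x_i$. Define

$$X_w=\int_{-t_w/2}^{t_w/2}x(t)e^{i\nu t}dt,\qquad X_b=\int_{-t_b/2}^{t_b/2}\xi(u)e^{\nu u}du .$$

Integrating $x(t)e^{i\nu t}$ around the rectangle gives

$$\cosh(\nu t_b/2)\,X_w-\sin(\nu t_w/2)\,X_b=\pi . \tag{A.5}$$

*Matrix elements.* For two levels of one family, Eq. (A.4) gives $t_w|x_{nm}|=|X_w|+o(1)$. Since $\sin(\nu t_w/2)=o(1)$, Eq. (A.5) yields the first line of Eq. (3.4).

Now let $n\in\mathrm R$ and $m\in\mathrm L$. In the right well, the slowly varying part of $t_w\psi_n\psi_m$ is

$$-\frac{e^{-K(E_m)/h}}{p}\,\frac{\cos\nu t}{\sin(\nu t_w/2)},$$

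where $t$ is the travel time from $x_4$. The left well gives the mirror expression, with $E_m\to E_n$ and $\nu\to-\nu$. In the barrier, at $x=\xi(u)$, the product is $|p|^{-1}e^{-K(E)/h+\nu u}$. We have $K(E_{m,n})/h=K(E)/h\mp\nu t_b/2+o(1)$. Adding the three regions gives

$$t_w\,e^{K(E)/h}\,x_{nm}=X_b-\frac{\cosh(\nu t_b/2)}{\sin(\nu t_w/2)}X_w+o(1)=-\frac{\pi}{\sin(\nu t_w/2)}+o(1).$$

Since $|\sin(\nu t_w/2)|=|\sin\pi s|+o(1)$, the second line follows. ∎

### A.3 Proof of Lemma 3

Let $d_n(x)$ be the integral of $|p|$ over the part of the barrier between $x$ and the well to which level $n$ belongs. In the range of Lemma 2, Eq. (A.4) and the bounds accompanying Eq. (A.1) give

$$|\psi_n(x)|\le C\,t_w^{-1/2}|p|^{-1/2}\,e^{-|x|}\,e^{-d_n(x)/h}. \tag{A.6}$$

For $E_n\le E_\delta$, we claim that this holds with $Ct_w^{-1/2}|p|^{-1/2}$ replaced by $e^{o(1/h)}$. The argument is the usual one for nonresonant wells [21].

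Let $H_\pm$ be $H$ on $\pm x>0$, with a Dirichlet condition at $0$. The Bohr–Sommerfeld rule for a single nondegenerate well holds uniformly down to its minimum [22]. It states that the eigenvalues of $H_\pm$ below $-1/16$ obey

$$\oint p_0\,dx\pm hs\oint|x|\,dt=2\pi h\,(j+\tfrac12)+O(h^2),$$

with the integrals continued smoothly through $E=-1/8$. The substitution $x^2\to u$ shows that $\oint|x|\,dt=\pi$. Since $s\notin\mathbb Z$, the energy $E_n$ has distance at least $ch$ from one of the two spectra, say that of $H_-$.

Take a smooth cutoff $\vartheta$ that equals $1$ for $x\le-x_i+\eta$ and $0$ for $x\ge-x_i+2\eta$. Then $\|\vartheta\psi_n\|\le(ch)^{-1}\|[H,\vartheta]\psi_n\|$. On $|x|\le x_i-\eta/2$, decompose $\psi_n$ into the two LG solutions. Their coefficients are fixed by the values of $\psi_n$ at the left and right end points, which are at most $h^{-C}\|\vartheta\psi_n\|$ and $h^{-C}$. Hence

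$$\|\vartheta\psi_n\|\le h^{-C}\big(e^{-c_\eta/h}\|\vartheta\psi_n\|+e^{-(K-C\eta)/h}\big).$$

The first term is absorbed on the left, and $\eta$ is arbitrary. The LG decomposition then gives the claim in the barrier. Elsewhere, the differential equation converts $L^2$ bounds into pointwise bounds at the cost of a power of $h$. This proves the claim, and with it $|q_n|\to1$.

Next, the equation of motion gives $\nu^2x_{nm}=\langle\psi_n|2x^3-x|\psi_m\rangle$ for $n\ne m$. Therefore

$$|x_{nm}|\le\frac{2}{1+\nu^2}\int(|x|+|x|^3)\,|\psi_n\psi_m|\,dx . \tag{A.7}$$

For different families and $E_n<E_m$, we have $d_n+d_m\ge K(E_m)-o(h)$ everywhere in the range of Lemma 2. In that range $\int(|x|+x^6)e^{-2|x|}dx/|p|\le C$. There are three cases.

1. Both levels lie in the range of Lemma 2. By Cauchy–Schwarz, the integral in Eq. (A.7) is at most $C[t_w(E_n)t_w(E_m)]^{-1/2}e^{-K(E_m)/h}$. The sum of $1/t_w(E_n)$ over a unit interval of $\epsilon$ is bounded, so these pairs obey Eq. (3.5).

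2. $E_n<-1/8+\delta$ and $E_m\ge E_\delta$; take $m\in\mathrm R$. On $x\le x_2(E_m)$, we use Cauchy–Schwarz and $\|\psi_n\|=1$. On the complement, $d_n+d_m\ge K(E_m)+c$, which absorbs the factor $e^{o(1/h)}$. The integral is thus at most $Ce^{-K(E_m)/h}$. There are $O(1/h)$ such levels $n$, each with $\nu$ of order $1/h$. Their total contribution, $O(h^2)e^{-2K(E_m)/h}$, also obeys Eq. (3.5).

3. $E_m\le E_\delta$. The claim above, inserted in Eq. (A.7), gives the last bound of the lemma. ∎

## Appendix B: Variational formulation of the dynamics

By Eq. (2.3), $-\langle f\,\mathsf Lf\rangle=D(f)/hZ$, where

$$D(f)=\sum_{n\ne m}\kappa_{nm}(f_n-f_m)^2,\qquad \kappa_{nm}=|x_{nm}|^2\mu(\nu)\,e^{-\theta(\epsilon_n+\epsilon_m)/2}.$$

For $\nu=\epsilon_m-\epsilon_n>0$,

$$\theta^{-1}\gamma(\nu)\,|x_{nm}|^2e^{-\theta\epsilon_m}\le\kappa_{nm}\le C(1+\nu)\,|x_{nm}|^2e^{-\theta\epsilon_m}. \tag{B.1}$$

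We shall use the sum rules

$$\sum_m\nu|x_{nm}|^2=\frac h2,\qquad \sum_m\nu^4|x_{nm}|^2\le\langle\psi_n|(2x^3-x)^2|\psi_n\rangle . \tag{B.2}$$

Comparison with two harmonic wells shows that at most $C(1+y)$ levels lie below $-1/8+hy$. Sum the first rule over all levels below a fixed $\epsilon$. The pairs with both levels below $\epsilon$ cancel, so for small $h$

$$\sum_{\epsilon_n\le\epsilon<\epsilon_m}\nu|x_{nm}|^2\le C . \tag{B.3}$$

Let $0\mathrm R$ and $0\mathrm L$ be the lowest levels of the two families. Let $D_{\min}$ be the minimum of $D(f)$ subject to $f_{0\mathrm R}=1$ and $f_{0\mathrm L}=-1$. By truncation, the minimizer $f^*$ satisfies $|f^*|\le1$. We shall prove

$$D_{\min}=\mathcal A\,(1+o(1)). \tag{B.4}$$

Put $E_*=0$ if $\theta\le2\pi$, and choose $\delta$ so that $E_\delta<\min(E_*,-1/16)$.

### B.1 Equilibration within a well

For $n\in\mathrm R$ with $\epsilon_n\le-M$, and likewise for L,

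$$|f_n-f_{0\mathrm R}|^2\le h^{-C}\,e^{\theta\max(E_n,E_\delta)/h}\,D(f). \tag{B.5}$$

To prove this, we join $n$ to $0\mathrm R$ by a path of $O(1/h)$ transitions. In the range of Lemma 2 we use neighboring R levels, for which $|x_{nm}|\ge c/\Lambda$ and $c/\Lambda\le|\nu|\le C$.

For a level below that range, we use the first sum rule. Its terms with $0<\nu<h^2$ add up to $O(h^2)$. By the second sum rule, its terms with $\nu>h^{-1/2}$ add up to $O(h^{3/2})$. Hence some upward transition has $h^2\le\nu\le h^{-1/2}$ and $|x_{nm}|^2\ge ch^{5/2}$. By Lemma 3, it stays in the same family. Repeating this step, we reach the range of Lemma 2 at an energy below $-1/8+\delta+\sqrt h$.

By Eqs. (2.4) and (B.1), every link of the path has $\kappa\ge h^Ce^{-\theta\max(E_n,E_\delta)/h}$. Cauchy–Schwarz along the path gives Eq. (B.5).

### B.2 The case $\theta<2\pi$

Interpolate a bounded $f$ on the two families by step functions $f_{\mathrm R,\mathrm L}(\epsilon)=u(\epsilon)\pm g(\epsilon)$. By Lemma 1, the part of $D(f)$ from a fixed window is, up to $o(1)$,

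$$\frac12\iint W\Big[(u-u')^2+\cos^2\tfrac{\alpha+\alpha'}2\,(g-g')^2+\sin^2\tfrac{\alpha+\alpha'}2\,(g+g')^2\Big]d\epsilon\,d\epsilon' . \tag{B.6}$$

The last two terms form the integrand of Eq. (4.7).

*Upper bound.* Let $g$ be continuous, equal to $1$ below $-M_0$ and to $0$ above $M_0$. Take $f_n=\pm g(\epsilon_n)$ on R and L, and let $M>M_0+1$ be large. We sort the pairs by their upper level $m$.

- If $\epsilon_m<-M$, only pairs from different families contribute. Lemma 3 and $K\ge\pi|E|$ bound their sum by $Ce^{-(2\pi-\theta)M}+o(1)$.
- If $\epsilon_m>M$, only $\epsilon_n<M_0$ contributes. Equation (B.3) bounds the sum by $Ce^{-\theta M}$.
- If $|\epsilon_m|\le M$ and $\nu>\nu_0$, Lemma 1 and the second sum rule bound the sum by $C_M\nu_0^{-3}$.

The remaining pairs lie in a fixed window. Letting $h\to0$, then $\nu_0\to\infty$, then $M\to\infty$, we obtain $\limsup D_{\min}\le\mathcal D[g]$.

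*Lower bound.* Let $\bar f_j$ be the mean of $f^*$ over the R levels in $I_j=[-j-1,-j)$, for $M\le j\le\Lambda^2$. By Lemma 2, the number of these levels is of order $\Lambda$. Every pair of R levels from $I_j$ and $I_{j+2}$ has $\kappa_{nm}\ge c\Lambda^{-2}e^{\theta j}$. Since $D(f^*)$ is bounded,

$$|\bar f_j-\bar f_{j+2}|\le Ce^{-\theta j/2}.$$

At $j\approx\Lambda^2$, Eq. (B.5) gives $\bar f_j\to1$. Hence $1-\bar f_j\le Ce^{-\theta j/2}+o(1)$. The same argument applies to $-f^*$ on L.

Take a sequence $h\to0$ that realizes $\liminf D_{\min}$, and along which the step functions converge weakly on every window. The limit $g$ satisfies

$$|g|\le1,\qquad \int_{I_j}|1-g|\,d\epsilon\to0\quad(j\to\infty). \tag{B.7}$$

On each window the form (B.6) is bounded and nonnegative, and so weakly lower semicontinuous. Therefore $\liminf D_{\min}\ge\mathcal D[g]$.

Appendix C shows that $\mathcal D[g]\ge\mathcal A$ under condition (B.7). It also shows that the trial functions of the upper bound come arbitrarily close to $\mathcal A$. This proves Eq. (B.4).

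### B.3 The case $\theta\ge2\pi$

The factor $\Omega\sum_l\mu$ in Eq. (4.6) is positive and continuous, and tends to $\int\mu\,d\nu$ as $E\to0$. Thus $\mathcal A$ is of order $h^{-1/2}e^{-[\theta E_*+2K(E_*)]/h}$, which tends to infinity.

Take $f_n=\pm1$ on R and L for $\epsilon_n\le-M$, and $f_n=0$ otherwise. By Eq. (B.3) and Lemma 1, pairs with upper level above $-M$ contribute $O(1)$. The rest of $D(f)$ is

$$8\sum_{n\in\mathrm R,\;m\in\mathrm L}\kappa_{nm},\qquad \epsilon_n,\epsilon_m\le-M. \tag{B.8}$$

By Lemma 3, pairs with $|\nu|>\nu_0$ contribute at most $C\mathcal A/\nu_0$. For any fixed $\eta>0$, pairs with $|E-E_*|>\eta$ or $\epsilon>-h^{-1/4}$ contribute $o(\mathcal A)$.

For the remaining pairs, Lemma 2 gives

$$\kappa_{nm}\simeq\frac{\Omega^2}{4\sin^2\pi s}\,\mu\big((l+s)\Omega\big)\,e^{-[\theta E+2K(E)]/h}.$$

The $\epsilon$-derivative of the exponent is $2t_b-\theta=O(\eta)$. The sum over $n$ may therefore be replaced by $\int dE/h\Omega$, with relative error $O(\eta)+o(1)$. Letting $\eta\to0$ and $\nu_0\to\infty$, we find $D(f)=\mathcal A(1+o(1))$. This is the upper bound.

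For the lower bound, insert $D(f^*)\le C\mathcal A$ in Eq. (B.5). If $\theta>2\pi$, then $f^*_n\to\pm1$ uniformly for $E_n\le E_*+\eta$, provided $\eta$ is small and $\theta\eta<2K(E_*)$. If $\theta=2\pi$, the same holds for $\epsilon_n\le-h^{-1/4}$. In both cases these levels carry all but a fraction $o(1)$ of the sum (B.8). This proves Eq. (B.4).

### B.4 The correlation function

The low levels are $\epsilon=-1/(8h)+\sqrt2(j+\frac12)\mp s/\sqrt2+o(1)$ for R and L. The bound on the number of levels justifies dominated convergence. With Lemma 3 we obtain

$$Z\simeq e^{\beta V}\frac{\cosh(\beta\Delta/2)}{\sinh(\beta\hbar\omega_0/2)},\qquad \langle\delta q^2\rangle\to v:=\operatorname{sech}^2(\beta\Delta/2).$$

The thermal weight above $E_\delta$ tends to zero. The rate $\tilde k=\mathcal A/(2hZv)$ is asymptotic to Eq. (4.3).

For $\lambda>0$, the variational formula for the resolvent reads

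$$\int_0^\infty e^{-\lambda u}\,C\Big(\frac{u}{2\tilde k}\Big)du=\max_f\Big[2\langle\delta q\,f\rangle-\lambda\langle f^2\rangle-\frac{v}{\mathcal A}D(f)\Big]. \tag{B.9}$$

The maximizer is $f=(\lambda-\mathsf L/2\tilde k)^{-1}\delta q$. It satisfies $\langle f\rangle=0$, $|f|\le2/\lambda$ and $D(f)\le C\mathcal A$.

By Eq. (B.5) and $E_\delta<E_*$, this $f$ is constant up to $o(1)$ on each family below $E_\delta$. Thus $f=b\,\delta q+o(1)$ in mean square, where $b=\frac12(f_{0\mathrm R}-f_{0\mathrm L})$. Also $D(f)\ge b^2D_{\min}$. The maximum is therefore at most

$$v\max_b\,[2b-(\lambda+1)b^2]+o(1)=\frac{v}{\lambda+1}+o(1).$$

The trial function $(f^*-\langle f^*\rangle)/(\lambda+1)$ attains this value up to $o(1)$.

Now $C(u/2\tilde k)=\int e^{-u\omega}dm_h(\omega)$, where $m_h$ is a positive measure whose mass tends to $v$. We have shown that its Stieltjes transform tends to $v/(\lambda+1)$. Hence $m_h$ converges weakly to the mass $v$ at $\omega=1$. Since $\sup_{u\ge0}|e^{-u\omega}-e^{-u}|\to0$ as $\omega\to1$, Eq. (4.2) follows. ∎

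## Appendix C: Solution of the barrier-top problem

Put $a=\theta/2<\pi$. Translating $\epsilon$ by $\pi^{-1}\ln|\sin\pi s|$ turns Eq. (3.1) into $\tan\alpha=e^{\pi\epsilon}$. It also extracts the factor $|\sin\pi s|^{-\theta/\pi}$ from $\mathcal D$. We may therefore assume $|\sin\pi s|=1$.

### C.1 The Euler equation

The Euler equation of Eq. (4.7) is

$$\int W\,[g-\cos(\alpha+\alpha')\,g']\,d\epsilon'=0 . \tag{C.1}$$

With $G=e^{-a\epsilon}g\cos\alpha$, and with $*$ denoting convolution, it becomes

$$(\Gamma-S*)\,G+e^{\pi\epsilon}(\Gamma+S*)(e^{\pi\epsilon}G)=0 . \tag{C.2}$$

Let $P_\pm(z)=1\pm R(z)/\Gamma$. These functions are even and analytic for $|\operatorname{Re}z|<\pi+a$. Since $\gamma$ is Lipschitz, $R$ is integrable on vertical lines. It also tends to zero uniformly in closed substrips as $|\operatorname{Im}z|\to\infty$.

For $|\operatorname{Re}z|\le a$ we have $|R(z)|<\Gamma$, except that $R(\pm a)=\Gamma$. Hence there is a small $\eta\in(0,\min(\pi,2\pi-\theta))$ such that, in the strip $|\operatorname{Re}z|\le a+\eta$,

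- $\operatorname{Re}P_+>0$;
- the only zeros of $P_-$ are simple zeros at $\pm a$.

For $|\operatorname{Re}z|<\pi$, define

$$\ln F_\pm(z)=\frac1{4\pi i}\int_{-i\infty}^{i\infty}\ln P_\pm(\zeta)\,\tan\frac{z-\zeta}{2}\,d\zeta=\frac{\sin z}{4\pi}\int_{-\infty}^\infty\frac{\ln(1\pm r(t))}{\cosh t+\cos z}\,dt . \tag{C.3}$$

Shifting the path continues $F_-$ to $|\operatorname{Re}z|<\pi+a$, and $F_+$ to $|\operatorname{Re}z|<\pi+a+\eta$. Both functions and their reciprocals are bounded on closed substrips. They satisfy $F_\pm(-z)=1/F_\pm(z)$. The pole of the tangent between two shifted paths gives

$$F_\pm(z+\pi)=P_\pm(z)\,F_\pm(z-\pi),\qquad|\operatorname{Re}z|<a . \tag{C.4}$$

Put $c_0=F_+(a)F_-(\pi-a)$. By Eq. (C.3), $c_0^2=\Upsilon$. Define

$$G(\epsilon)=\frac1{2\pi i}\int_{\operatorname{Re}z=\pi}\hat G(z)\,e^{-z\epsilon}dz,\qquad \hat G(z)=\frac{c_0}{2\sin\frac{z-a}2}\,\frac{F_-(z-\pi)}{F_+(z)} . \tag{C.5}$$

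The function $G$ is real. The sine makes $\hat G$ decay exponentially in $|\operatorname{Im}z|$, which justifies all shifts of contour below.

After division by $\Gamma$, the first term of Eq. (C.2) is the inverse transform of $P_-\hat G$ along $\operatorname{Re}z=\pi$. The zero of $P_-$ cancels the pole at $z=a$, so this path can be moved to the imaginary axis.

The second term is the inverse transform of $P_+(z+\pi)\hat G(z+2\pi)$ along $\operatorname{Re}z=-\pi$. By Eq. (C.4), this function equals

$$-\frac{c_0}{2\sin\frac{z-a}2}\,\frac{F_-(z+\pi)}{F_+(z)} .$$

It is analytic for $-\pi\le\operatorname{Re}z\le0$, because $a<\pi$. On the imaginary axis it equals $-P_-\hat G$, again by Eq. (C.4). The two terms cancel, so $g_*=e^{a\epsilon}G/\cos\alpha$ solves Eq. (C.1).

Moving the path in Eq. (C.5) to $\operatorname{Re}z=\pi+a$ shows that $g_*$ is bounded for $\epsilon\ge0$. For $\epsilon\le0$, we move it to $\operatorname{Re}z=-a-\eta$, using $F_-(z-\pi)=F_-(z+\pi)/P_-(z)$. The only poles crossed are $z=a$ and $z=-a$, with residues $1$ and $-B$, where

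$$B=\frac{\Gamma\,c_0^2}{2R'(a)\sin a}. \tag{C.6}$$

Thus $g_*$ is bounded and continuous, and for all real $\epsilon$

$$g_*(\epsilon)=1-Be^{\theta\epsilon}+O\big(e^{(\theta+\eta)\epsilon}\big). \tag{C.7}$$

### C.2 The minimum

Let $\mathcal D_L[g,g_*]$ be the bilinear form of Eq. (4.7), restricted to $\epsilon,\epsilon'>-L$. Let $g$ be bounded and satisfy the second condition in Eq. (B.7). Symmetry and Eq. (C.1) give

$$\mathcal D_L[g,g_*]=\iint_{\epsilon'<-L<\epsilon}W\,g\,\big[\cos(\alpha+\alpha')\,g_*'-g_*\big]\,d\epsilon\,d\epsilon' .$$

By Eq. (C.7) and $\theta+\eta<2\pi$, the bracket is $B(e^{\theta\epsilon}-e^{\theta\epsilon'})+O(e^{(\theta+\eta)\epsilon})$.

With $\nu=\epsilon-\epsilon'$, we have $W\le C(1+\nu)e^{-\theta\epsilon-\pi\nu}$. The error term therefore contributes $O(e^{-\eta L})$. In the main term, $W(e^{\theta\epsilon}-e^{\theta\epsilon'})=2S(\nu)\sinh a\nu$, and $\epsilon$ ranges over an interval of length $\nu$. Dominated convergence gives

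$$\lim_{L\to\infty}\mathcal D_L[g,g_*]=B\int_0^\infty2\nu S(\nu)\sinh(a\nu)\,d\nu=BR'(a)=\frac{\Gamma\Upsilon}{2\sin a}=\mathcal A .$$

Taking $g=g_*$ shows that $\mathcal D[g_*]=\mathcal A$. Cauchy–Schwarz then gives $\mathcal D[g]\ge\mathcal A$ for every $g$ that obeys Eq. (B.7).

Finally, any function $\varphi$ satisfies $\mathcal D[\varphi]\le2\Gamma\int e^{-\theta\epsilon}\varphi^2d\epsilon$. By Eq. (C.7) and the boundedness of $g_*$, we may therefore change $g_*$ continuously to $1$ below $-M_0$ and to $0$ above $M_0$. The resulting change in $\mathcal D$ vanishes as $M_0\to\infty$. These are the two facts used in B.2, and the proof of the theorem is complete. ∎
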